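\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bV}{{\mathbf V}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\es}{ess\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal weights for parabolic gradient estimates]{Optimal weights and sharp constants in global gradient estimates for parabolic operators}
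\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K20, 35R05; Secondary: 35B45, 35K40, 42B25, 42B37}
\keywords{One-sided weight; Muckenhoupt weight; Cauchy--Dirichlet problem; Partially BMO coefficients; Reifenberg flat domain; Sparse bound; Morrey space}

\begin{abstract}
We study linear parabolic equations and systems in divergence form with partially BMO coefficients in Reifenberg flat domains. For every $p\in(1,\infty)$ we characterize the weights for which this class of problems obeys the global $L^p_\omega$-estimate of the spatial gradient. They form a class which is one-sided in time and strictly larger than $A_p$. If $W$ is the characteristic of the weight raised to the power $\max\{1,\frac1{p-1}\}$, the estimate holds with constant $cW$ once the oscillation of the coefficients and the flatness of the boundary do not exceed $\exp(-c_0\max\{p,p'\}W)$. Examples show that the constant and the exponential threshold are both optimal, up to the values of $c$ and $c_0$. A sharp threshold for the Morrey regularity of the gradient follows.
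\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The purpose of this article is to find the exact scope of the \textit{weighted Calder\'on--Zygmund theory} for linear parabolic operators with partially BMO coefficients in Reifenberg flat domains. We identify the admissible weights, and we determine how the constant in the gradient estimate and the permitted roughness of the data depend on the weight. This improves the main theorem of \textsc{Byun, Palagachev} and \textsc{Softova}~\cite{BPS} and its later extension to all $A_p$-weights by \textsc{Dong} and \textsc{Kim}~\cite{DK2}.

Given a bounded domain $\Omega\subset\R^n$, $n\ge2$, we put $Q=\Omega\times(t_0,t_0+T]$ and consider the problem
\begin{equation}\label{DP}
\begin{cases}
u_t-\dv(\ba(x,t)Du)=\dv\bF & \text{in } Q,\\
u=0 & \text{on } \partial_PQ,
\end{cases}
\end{equation}
where $\partial_PQ$ is the parabolic boundary. The matrix $\ba=\{a^{ij}\}$ is measurable, possibly non-symmetric, and satisfies, with positive constants $\nu$ and $L$,
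\begin{equation}\label{ell}
|a^{ij}(x,t)|\le L,\qquad \ba(x,t)\xi\cdot\xi\ge\nu|\xi|^2\qquad\text{for all }\xi\in\R^n,\ \text{a.e. in }\R^{n+1}.
\end{equation}
Each $\bF\in L^2(Q)$ determines a unique weak solution, continuous in time with values in $L^2(\Omega)$ and square integrable with values in $H^1_0(\Omega)$, and
\begin{equation}\label{L2}
\|Du\|_{L^2(Q)}\le\nu^{-1}\|\bF\|_{L^2(Q)}.
\end{equation}
We ask when one has, for all $\bF\in L^2(Q)$,
\begin{equation}\label{CZ}
\Big(\int_Q|Du|^p\omega\,dxdt\Big)^{1/p}\le C\Big(\int_Q|\bF|^p\omega\,dxdt\Big)^{1/p}.
\end{equation}

The hypothesis on the data is the one of \cite{BPS}. At every point and every small scale, $\ba$ is within $\delta$, in mean square, of a function of one spatial variable, and $\partial\Omega$ is within relative distance $\delta$ of a level plane of that variable. In \cite{BPS}, \eqref{CZ} is proved for $p>2$, for $\omega$ in the Muckenhoupt class $A_{p/2}$, and for sufficiently small $\delta$. \textsc{Dong} and \textsc{Kim}~\cite{DK2} reached all $p\in(1,\infty)$ and $\omega\in A_p$, and they also treated mixed norms and higher order systems. For coefficients with small oscillation in $x$ we refer to \textsc{Choi} and \textsc{Kim}~\cite{CK} and \textsc{Nguyen}~\cite{N}. These results do not specify how $C$ and $\delta$ depend on the weight. In the elliptic case, \textsc{Saari, Wang} and \textsc{Wei}~\cite{SWW} proved sparse gradient bounds. For coefficients of Dini type in smooth domains they obtained the power of the $A_p$-characteristic known from the theorem of \textsc{Hyt\"onen}~\cite{H} on singular integrals, while for VMO coefficients they point out the lack of good control of the constant.

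The $A_p$-condition is symmetric in time, whereas $Du$ depends only on the past of $\bF$. On the real line this asymmetry leads to the one-sided weights of \textsc{Sawyer}~\cite{Sa}, which govern one-sided singular integrals by a theorem of \textsc{Aimar, Forzani} and \textsc{Mart\'in-Reyes}~\cite{AFM}. The sharp bound on the line was found very recently by \textsc{Lerner}~\cite{L2} through a one-sided sparse domination; see also \cite{X} and the earlier causal sparse bounds of \textsc{Hyt\"onen} and \textsc{Ros\'en}~\cite{HR}. In space-time, \textsc{Kinnunen} and \textsc{Saari}~\cite{KS} introduced one-sided Muckenhoupt classes with a time lag. These govern maximal functions and fractional integrals with a time lag (cf. \textsc{Kinnunen} and \textsc{Myyryl\"ainen}~\cite{KM}, \textsc{Kong, Yang, Yuan} and \textsc{Zhu}~\cite{KYYZ}). We know of no corresponding characterization for the singular operator $\bF\mapsto Du$, even when the coefficients are constant.

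We prove that the theory built on the above hypothesis is valid for a weight $\omega$ \textit{if and only if} $\omega$ belongs to a class $A_p^{\rm c}$ of \textit{causal} weights. The defining condition compares $\omega$ on a cube with $\omega^{1-p'}$ on an earlier cube, and it allows sub-Gaussian growth in the spatial distance between the two. Writing $[\omega]$ for the corresponding characteristic, we obtain \eqref{CZ} with
$$
C=cW\quad\text{whenever}\quad\delta\le\exp\big(-c_0\max\{p,p'\}\,W\big),\qquad W=[\omega]^{\max\{1,\frac1{p-1}\}},
$$
where $c_0$ is independent of $p$ and $\omega$. The same holds with the classical $A_p$-characteristic, and both bounds are optimal. In particular, even without weights, $\delta$ must be exponentially small in $p$. This contrasts with the sharp threshold of order $1/p$ found by \textsc{Balci, Byun, Diening} and \textsc{Lee}~\cite{BBDL} for elliptic equations with small oscillation in all variables in Lipschitz domains. Our example exploits the freedom of the direction of lamination to change with the scale.

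The article is organized as follows. Section~\ref{sec2} introduces the causal weights and Section~\ref{sec3} states the results. The estimate is proved in Section~\ref{sec4}. Its main step is a sparse bound in which $\bF$ is averaged only over the \textit{strict past} of each cube (Lemma~\ref{sparse}). Where the present size of $\bF$ is controlled by its past, we use a stopping argument in the manner of \textsc{Lerner}~\cite{L1}, \textsc{Bernicot, Frey} and \textsc{Petermichl}~\cite{BFP} and \cite{SWW}. Elsewhere $\bF$ grows quickly in time, and this growth lets us absorb a cube into its children. Section~\ref{sec5} proves the optimality statements, and the last two sections deal with Morrey spaces and with systems.

The letter $c$ stands for a positive constant which may change from line to line. We write $z=(x,t)$, $p'=p/(p-1)$ and $\bar p=\max\{p,p'\}$, so that $\bar p/p=\max\{1,\frac1{p-1}\}$.

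\section{Causal weights in parabolic settings}\label{sec2}

A \textit{cube} of side $\ell=\ell(P)$ is a set
$$
P=\big(x_P+[-\ell/2,\ell/2)^n\big)\times[t_P,t_P+\ell^2).
$$
Up to its boundary, it is a ball of radius $\ell$ for the metric $\rho(x,t)=\max\{2|x|_\infty,\sqrt{2|t|}\}$. The concentric cube of side $\lambda\ell$ is denoted by $\lambda P$, and
$$
P(j,k)=P+(j\ell,-k\ell^2),\qquad j\in\R^n,\ k\in\R.
$$
Thus $P(j,k)$ is earlier than $P$ when $k>0$. The \textit{dyadic} cubes are the cubes $P(j,k)$ with $P=[0,\ell)^n\times[0,\ell^2)$, $\ell\in2^{\Z}$ and $(j,k)\in\Z^{n+1}$. Every cube splits into $2^{n+2}$ \textit{children} of half its side. For $s>0$ we set
$$
\av{f}_{E,s}=\Big(\frac1{|E|}\int_E|f|^s\Big)^{1/s},\qquad \av f_E=\av f_{E,1},\qquad \M_sf(z)=\sup_{P\ni z}\av f_{P,s}.
$$
By the Hardy--Littlewood theorem, $|\{\M_sf>\lambda\}|\le c(n)\lambda^{-s}\int|f|^s$, and $\M_{1/2}$ is bounded on $L^1$.

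Let $\Lambda\ge1$. A family $\SSS$ of dyadic cubes is \textit{$\Lambda$-Carleson} if $\sum_{P\in\SSS,\,P\subset V}|P|\le\Lambda|V|$ for each dyadic cube $V$. Integration over the level sets of $f\ge0$ then gives
\begin{equation}\label{carl}
\sum_{P\in\SSS}|P|\inf_Pf\le\Lambda\int f.
\end{equation}

A \textit{weight} is a locally integrable function $\omega$ on $\R^{n+1}$ which is positive a.e. Given $p\in(1,\infty)$, we put $\sigma=\omega^{1-p'}$ and $\|f\|_{L^p_\omega}^p=\int|f|^p\omega$. The classes $A_p$ and $A_1$ are defined by the finiteness of
$$
[\omega]_p=\sup_P\av\omega_P\av\sigma_P^{p-1}\qquad\text{and}\qquad[\omega]_1=\sup_P\big(\av\omega_P/\es_P\omega\big).
$$

\begin{defn}\label{defw}
For $\beta>0$ and a cube $\U$, let
\begin{equation}\label{char}
[\omega]_{p,\beta;\U}=\sup\ e^{-\beta|h|^2/r^2}\av\omega_{P^+}\av\sigma_{P^-}^{p-1},
\end{equation}
where the supremum runs over all $r>0$, $h\in\R^n$ and all cubes $P^\pm\subset\U$ of side $r$ with $P^+=P^-+(h,2r^2)$. We write $\omega\in A_p^{\rm c}$ if \eqref{char} is finite for every $\beta>0$ and every $\U$.
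\end{defn}

Lebesgue's differentiation theorem shows that $[\omega]_{p,\beta;\U}\ge1$. Enclosing $P^+\cup P^-$ in a cube of side $2r+|h|$, we also get
\begin{equation}\label{comp}
[\omega]_{p,\beta;\U}\le c(n,p,\beta)[\omega]_p.
\end{equation}

\begin{example}\label{ex}
(a) Multiplication of $\omega$ by a positive non-increasing function of $t$ does not increase \eqref{char}.

(b) For $0<\alpha<n+2$ and a finite positive measure $\mu$, put
$$
\omega(z)=1+\int\rho(z-z')^{-\alpha}\chi_{\{t<t'\}}\,d\mu(z').
$$
Since $\rho^{-\alpha}\in A_1$, each integrand $w$ satisfies $\av w_{P^+}\le c(1+|h|/r)^{n+2}\es_{P^-}w$. So does $\omega$, and therefore $\omega\in A_p^{\rm c}$ for all $p$. Already for a Dirac mass, $\omega$ fails to be doubling near the pole, and so it lies in no Muckenhoupt class.

(c) Taking only $h=0$ in \eqref{char} gives the condition of \textsc{Kinnunen} and \textsc{Saari}~\cite{KS}, up to the proportions of the rectangles. That condition does not control \eqref{char} for small $\beta$. Indeed, for $\omega_\lambda=e^{\lambda x_1-\lambda^2t}$, $\lambda>0$, the product of the averages lies between $e^{\lambda h_1-\lambda r-3\lambda^2r^2}$ and $e^{\lambda h_1+\lambda r-\lambda^2r^2}$. It is at most $e^{1/4}$ if $h=0$. But the choice $r=\lambda^{-3/4}$, $h=6\lambda r^2e_1$ shows that $[\omega_\lambda]_{p,\beta;\U}\to\infty$ as $\lambda\to\infty$ if $\beta<1/12$.
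\end{example}

We need a quantitative Gehring lemma. It is essentially known (cf. \textsc{Anderson, Hyt\"onen} and \textsc{Tapiola}~\cite{AHT}), and we include a proof along the lines of \textsc{Iwaniec}~\cite{I}.

\begin{lem}\label{gehring}
Let $0\le w\in L^1(2P)$ and $W\ge1$. Suppose that $\av w_{P'}\le W\av w_{3P',1/2}$ for each cube $P'$ with $3P'\subset2P$. Then $\av w_{P,1+\varepsilon}\le c\av w_{2P}$ for $\varepsilon=1/(cW)$, where $c=c(n)$.
\end{lem}

\begin{proof}
We may assume that $2P$ has side $1$ and center $0$. Put $d=(1-\rho)_+$, $v=d^{n+2}w$ and $\lambda_0=7^{n+2}\av w_{2P}$. Let $P'\subset2P$ be a cube with center $z'$. If $d(z')\le6\ell(P')$, then $\av v_{P'}\le\lambda_0$. Otherwise $3P'\subset2P$ and $\frac12\le d/d(z')\le\frac32$ on $3P'$, whence $\av v_{P'}\le cW\av v_{3P',1/2}$. The Calder\'on--Zygmund decomposition of $2P$ at height $\lambda>\lambda_0$ therefore yields
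$$
\int_{\{v>\lambda\}}v\le2^{n+2}\lambda\,|\{cW\M_{1/2}v>\lambda\}|\le c(W\lambda)^{1/2}\int_{\{cWv>\lambda\}}v^{1/2}.
$$
Multiply by $\varepsilon\lambda^{\varepsilon-1}$, where $0<\varepsilon\le1/W$, and integrate over $\lambda_0<\lambda<N$. For the finite quantity $J=\int v\min\{v,N\}^\varepsilon$ we get
$$
J\le\lambda_0^{1+\varepsilon}+c\varepsilon W^{1/2}\int v^{1/2}\min\{cWv,N\}^{1/2+\varepsilon}\le\lambda_0^{1+\varepsilon}+c\varepsilon W^{1+\varepsilon}J.
$$
As $W^\varepsilon\le2$, the last term can be absorbed if $\varepsilon W$ is small. It remains to let $N\to\infty$ and to note that $d\ge1/2$ on $P$.
\end{proof}

From now on we write
\begin{equation}\label{W}
W=\min\big\{[\omega]_{p,\beta;\U},\,[\omega]_p\big\}^{\bar p/p},
\end{equation}
where $[\omega]_p=\infty$ is allowed. The next lemma adapts the usual weighted estimate of sparse forms (cf. \textsc{Moen}~\cite{Mo}) to two cubes which are separated in time. The link between them is the geometric mean of $\omega$ over a third cube lying halfway.

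\begin{lem}\label{form}
There is $c_1=c_1(n)\ge2$ with the following property. Let $W<\infty$, $q\ge c_1\bar pW$ and $s=q'$. Let $j\in\Z^n$, let $k\ge16$ be an integer, and let $\SSS$ be a finite $\Lambda$-Carleson family such that $P$ and $P(j,k)$ meet $\frac13\U$ for all $P\in\SSS$. Then
$$
\sum_{P\in\SSS}|P|\av f_{P(j,k),s}\av g_{P,s}\le c\Lambda(|j|+k)^{2n+4}E^{\bar p/p}\,W\|f\|_{L^p_\omega}\|g\|_{L^{p'}_\sigma},
$$
where $E=k^{p(n+2)/2}e^{2\beta|j|^2/k}$ and $c=c(n,p,\beta)$.
\end{lem}

\begin{proof}
\textit{Step 1.} For a cube $V$ let $m(V)=\exp(|V|^{-1}\int_V\log\omega)$. By Jensen's inequality,
\begin{equation}\label{jensen}
\av\sigma_V^{1-p}\le m(V)\le\av\omega_{V,1/2},\qquad\av\omega_V^{1-p'}\le m(V)^{1-p'}\le\av\sigma_{V,1/2}.
\end{equation}
For $P\in\SSS$ put $P^-=P(j,k)$, $P^0=2\big(P(j/2,k/2)\big)$, $m_P=m(P^0)$ and
$$
\sigma_P=\av\sigma_{2P^-}+m_P^{1-p'},\qquad\omega_P=\av\omega_{2P}+m_P.
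$$
Take any two of the cubes $2P^-$, $P^0$, $2P$. Call the earlier one $V^-$ and the later one $V^+$. Their side is $r=2\ell(P)$, and $V^+=V^-+(h,\tau r^2)$ with $2\le\tau\le k$ and $|h|^2/(\tau r^2)\le|j|^2/k$. Enlarge both to side $r\sqrt{\tau-1}$, keeping their spatial centers, the top of $V^-$ and the bottom of $V^+$. The new cubes meet the convex set $\frac13\U$ and have side at most $\ell(\U)/3$. Hence they lie in $\U$ and are admissible in \eqref{char}, so that $\av\omega_{V^+}\av\sigma_{V^-}^{p-1}\le E[\omega]_{p,\beta;\U}$. Together with \eqref{jensen}, this gives $\omega_P\sigma_P^{p-1}\le cE[\omega]_{p,\beta;\U}$. We use $\sigma_P\ge m_P^{1-p'}$ if $p\ge2$, and $\omega_P\ge m_P$ if $p<2$. In view of \eqref{comp}, we obtain
\begin{equation}\label{prod}
\sigma_P\omega_P\le(\omega_P\sigma_P^{p-1})^{\bar p/p}\,m_P^{\frac{p-2}{p-1}}\le cE^{\bar p/p}W\,(m_P^{1-p'})^{1/p}\,m_P^{1/p'}.
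\end{equation}

\textit{Step 2.} If $3V\subset\U$, then \eqref{char} and \eqref{jensen} give
$$
\av\omega_V\le[\omega]_{p,\beta;\U}\av\omega_{V(0,2),1/2},\qquad\av\sigma_V\le[\omega]_{p,\beta;\U}^{1/(p-1)}\av\sigma_{V(0,-2),1/2}.
$$
The same holds with $[\omega]_p$ and without the shifts. Since $V(0,\pm2)\subset3V$, Lemma~\ref{gehring} applies to $\sigma$ on $2P^-$ and to $\omega$ on $2P$, with $\varepsilon=1/(c(n)W)\le1$. Choose $c_1$ so that $q\ge4\bar p/\varepsilon$.

Define $p_1<p$ by $p_1'=2p'$. Then $(1-p_1'/q)^{-1}\le1+\varepsilon$, and H\"older's inequality yields
$$
\av f_{P^-,s}\le\av{|f|^{p_1}\sigma^{1-p_1}}_{P^-}^{1/p_1}\av\sigma_{P^-,1+\varepsilon}^{1/p_1'}\le c\,\sigma_P\,X_P(|f/\sigma|^{p_1})^{1/p_1},
$$
where $X_P(\phi)=(\sigma_P|P|)^{-1}\int_{P^-}\phi\sigma$. In the same way, with $p_2'=2p$ and $Y_P(\phi)=(\omega_P|P|)^{-1}\int_P\phi\omega$, we have $\av g_{P,s}\le c\,\omega_PY_P(|g/\omega|^{p_2})^{1/p_2}$. By \eqref{prod} and H\"older's inequality for sums, it suffices to show that
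\begin{equation}\label{emb}
\sum_{P\in\SSS}|P|m_P^{1-p'}X_P(\phi)^{p/p_1}\le c\Lambda N^{2n+4}\int\phi^{p/p_1}\sigma,\qquad N=|j|+k,
\end{equation}
for $\phi\ge0$, and the analogous bound for $\sum|P|m_PY_P(\phi)^{p'/p_2}$.

\textit{Step 3.} We have $X_P(\phi)\le2^{n+2}\|\phi\|_\infty$. By Marcinkiewicz interpolation, \eqref{emb} will follow from
\begin{equation}\label{weak}
\sum_{P\in\SSS:\ X_P(\phi)>\lambda}|P|m_P^{1-p'}\le\frac{c\Lambda N^{2n+4}}\lambda\int\phi\sigma.
\end{equation}
Among the cubes in this sum fix one, $V$, for which $V^-$ is maximal under inclusion, and consider those $P$ with $P^-\subset V^-$. If $cN\ell(P)\le\ell(V)$ with a suitable $c=c(n)$, then $P^0\subset2V^-$. By \eqref{jensen} and \eqref{carl}, such cubes contribute at most
$$
cN^{2n+4}\sum_{P\in\SSS}|P|\inf_P\M_{1/2}(\sigma\chi_{2V^-})\le c\Lambda N^{2n+4}|V|\sigma_V\le\frac{c\Lambda N^{2n+4}}\lambda\int_{V^-}\phi\sigma.
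$$
The remaining cubes have at most $c\log N$ different sides. For each side the cubes $P^-$ are disjoint, and $|P|m_P^{1-p'}\le|P|\sigma_P\le\lambda^{-1}\int_{P^-}\phi\sigma$. Summation over the disjoint cubes $V^-$ proves \eqref{weak}. The bound for $Y_P$ is obtained by replacing $P^-$, $\sigma$, $m_P^{1-p'}$ with $P$, $\omega$, $m_P$.
\end{proof}

\section{Assumptions and main results}\label{sec3}

Write $x=(x_1,x')$, $\C'_r=\{|x_1|<r,\ |x'|<r\}$ and $\C_r=\C'_r\times(-r^2,r^2)$. Let $\overline\ba_r(x_1)$ be the mean of $\ba$ over the slice of $\C_r$ on which the first coordinate equals $x_1$. It satisfies \eqref{ell}, and it is the best approximation of $\ba$ in $L^2(\C_r)$ by a function of $x_1$. The following condition is taken from \cite{BPS}.

\begin{defn}\label{def1}
The couple $(\ba,\Omega)$ is \textit{$(\delta,R)$-vanishing of codimension $1$} if for each $(y,\tau)\in Q$ and each $r\in(0,R/3]$ the following holds after a translation and a spatial rotation, which may depend on $(y,\tau)$ and $r$.

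$\bullet$ If $\dist(y,\partial\Omega)>\sqrt2r$, the origin is $(y,\tau)$ and $\av{\ba-\overline\ba_r}_{\C_r,2}\le\delta$.

$\bullet$ If $\dist(y,\partial\Omega)=|y-x_0|\le\sqrt2r$ with $x_0\in\partial\Omega$, the origin is $(x_0,\tau)$, we have $\av{\ba-\overline\ba_{3r}}_{\C_{3r},2}\le\delta$, and
$$
\C'_{3r}\cap\{x_1>3r\delta\}\subset\C'_{3r}\cap\Omega\subset\{x_1>-3r\delta\}.
$$
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
There are positive constants $\beta_0$ and $c_0$, depending only on $n$, $\nu$ and $L$, with the following property. Let $p\in(1,\infty)$ and $\beta=\beta_0p/\bar p$. Let $\U$ be a cube with $Q\subset\frac13\U$, and let $\omega$ be a weight for which the number $W$ in \eqref{W} is finite. Assume \eqref{ell}, and let $(\ba,\Omega)$ be $(\delta,R)$-vanishing of codimension $1$ with
\begin{equation}\label{thr}
\delta\le\exp(-c_0\,\bar p\,W).
\end{equation}
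Then, for each $\bF\in L^2(Q)\cap L^p_\omega(Q)$, the weak solution of \eqref{DP} satisfies
\begin{equation}\label{est}
\|Du\|_{L^p_\omega(Q)}\le c\,W\,\|\bF\|_{L^p_\omega(Q)},
\end{equation}
where $c$ depends only on $n$, $\nu$, $L$, $p$ and an upper bound for $T/R^2$.
\end{thm}

In the range of \cite{BPS} one has $L^p_\omega(Q)\subset L^2(Q)$. In general $\sigma\in L^1(Q)$, so that $L^p_\omega(Q)\subset L^1(Q)$, and by density each $\bF\in L^p_\omega(Q)$ has a distributional solution in $L^1(t_0,t_0+T;W^{1,1}_0(\Omega))$ which obeys \eqref{est}.

The class of weights cannot be enlarged.

\begin{thm}\label{iff}
For $p\in(1,\infty)$ and a weight $\omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $\omega\in A_p^{\rm c}$.
\item[(ii)] For all $\nu$, $L$ and each bounded set in $\R^{n+1}$ there is $\delta>0$ such that \eqref{CZ} holds, with some finite $C$, whenever $Q$ lies in that set, $\ba$ satisfies \eqref{ell} and $(\ba,\Omega)$ is $(\delta,R)$-vanishing of codimension $1$ for some $R>0$.
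\item[(iii)] For each $\theta>0$ and each cylinder $Q$ whose base is a ball, \eqref{CZ} holds for $\partial_t-\theta\Delta$ with some finite $C$.
\end{itemize}
\end{thm}

The bounds \eqref{thr} and \eqref{est} are optimal already for classical weights.

\begin{thm}\label{sharp}
Let $0<\nu<L$. There is $c_*=c_*(n,\nu,L)$ with the following property. For each $p\in(1,\infty)$ and each number $W\ge c_*$ there are a weight $\omega\in A_p$ and a ball $\Omega$ such that, with $\beta$ as in Theorem~\ref{main},
$$
\max\big\{[\omega]_{p,\beta;\U},[\omega]_p\big\}^{\bar p/p}\le W\qquad\text{for all }\U,
$$
and such that the following holds in $Q=\Omega\times(0,1]$.
\begin{itemize}
\item[(a)] The couple $(\nu I,\Omega)$ is $(\delta,1)$-vanishing of codimension $1$ with $\delta$ as in \eqref{thr}, and \eqref{CZ} for $\ba=\nu I$ requires $C\ge W/c_*$.
\item[(b)] There is a symmetric, time independent matrix $\ba$ satisfying \eqref{ell}, such that $(\ba,\Omega)$ is $(\delta,1)$-vanishing of codimension $1$ with $\delta=\exp(-\bar pW/c_*)$, and \eqref{CZ} fails for every finite $C$.
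\end{itemize}
Moreover, if $p\ge c_*$, then {\rm(b)} also holds with $\omega\equiv1$ and $W=1$.
\end{thm}

\begin{rem}
Theorem~\ref{iff} concerns the whole class of operators. For one fixed operator we do not determine the critical value of $\beta$. Note also that the constant in \eqref{est} depends on $T/R^2$. For fixed VMO data, $R$ may have to decrease as $W$ grows.
\end{rem}

\section{Gradient estimates in $L^p_\omega$}\label{sec4}

We may assume $R^2\le T$. Redefine $\ba$ outside $(t_0,t_0+T)$ by repeated even reflection in time. Consider a cylinder of Definition~\ref{def1}. The parts of it which protrude from $(t_0,t_0+T)$ are reflected into the cylinder itself. Hence, with $2\delta$ in place of $\delta$, the condition now holds for all $\tau\in\R$, the value $\tau=t_0$ being reached by approximation. We write $\delta$ for $2\delta$ and suppose $\delta\le1/8$.

Let $\bF\in L^2(\R^{n+1})$ vanish for large negative $t$. Let $u$ be the solution in $\Omega\times\R$ which vanishes on $\partial\Omega\times\R$ and for large negative $t$. We extend $u$ by zero and set $\T\bF=Du$. By \eqref{L2}, $\T$ is bounded on $L^2$. It is also \textit{causal}: if $\bF=0$ for $t<\tau$, then $\T\bF=0$ for $t<\tau$. The adjoint $\T^*$ is the corresponding operator for $-\partial_t-\dv(\ba^TD\,\cdot\,)$, which satisfies the same hypotheses after reversal of time.

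A \textit{local solution} in a cube $P$ is a weak solution of the homogeneous equation in the interior of $P\cap(\Omega\times\R)$ which vanishes on $P\cap(\partial\Omega\times\R)$ and is extended by zero. We use two known facts.

The first is the Meyers estimate up to the lateral boundary (\textsc{Giaquinta} and \textsc{Struwe}~\cite{GS}, \textsc{B\"ogelein} and \textsc{Parviainen}~\cite{BP}). It needs only \eqref{ell} and a lower bound for the density of $\R^n\setminus\Omega$ at boundary points, which Definition~\ref{def1} provides. There is $q_0=q_0(n,\nu,L)>2$ such that each local solution in $2P$, $\ell(P)\le R$, satisfies
\begin{equation}\label{meyers}
\av{Du}_{P,q_0}\le c\av{Du}_{2P,2}.
\end{equation}

The second is the Lipschitz estimate for laminates (\textsc{Dong} and \textsc{Kim}~\cite{DK1}, \textsc{Byun, Palagachev} and \textsc{Wang}~\cite{BPW}). Let $\overline\ba=\overline\ba(x_1)$ satisfy \eqref{ell}. Suppose that $v_t=\dv(\overline\ba Dv)$ either in $\mathcal O=\C_1$, or in $\mathcal O=\C_1\cap\{x_1>0\}$ with $v=0$ on $\{x_1=0\}$. Then
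\begin{equation}\label{lip}
\|Dv\|_{L^\infty(\mathcal O\cap\C_{1/2})}\le c\|Dv\|_{L^2(\mathcal O)}.
\end{equation}
Here and in Lemmas~\ref{approx}--\ref{kolm} the constants depend only on $n$, $\nu$ and $L$.

The approximation below follows \cite{DK1}. We give the proof because the power of $\delta$ is essential.

\begin{lem}\label{approx}
Put $M=48\sqrt n$ and $\kappa=\frac12-\frac1{q_0}$. Let $P$ have its center in $\Omega\times\R$, let $M\ell(P)\le R$, and let $u$ be a local solution in $MP$. Then there is a vector field $\bV$ such that
$$
\|\bV\|_{L^\infty(P)}\le c\av{Du}_{MP,2},\qquad\av{Du-\bV}_{P,2}\le c\delta^\kappa\av{Du}_{MP,2}.
$$
\end{lem}

\begin{proof}
Apply Definition~\ref{def1} at the center of $P$ with $r=2\sqrt n\,\ell(P)$. The resulting cylinder lies in $\frac M2P$. Rescale it to $\C_1$, write $\overline\ba=\overline\ba_1$, and normalize $\av{Du}_{MP,2}=1$. Put $\Sigma=\C_1\cap\{|x_1|<2\delta\}$. H\"older's inequality and \eqref{meyers} give
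\begin{equation}\label{small}
\|(\ba-\overline\ba)Du\|_{L^2(\C_1)}+\|Du\|_{L^2(\Sigma)}\le c\delta^\kappa.
\end{equation}
In the interior case let $\mathcal O=\C_1$ and $\zeta\equiv1$. In the boundary case let $\mathcal O=\C_1\cap\{x_1>\delta\}$, and let $\zeta(x_1)$ be continuous, equal to $0$ for $x_1\le\delta$, equal to $1$ for $x_1\ge2\delta$, and affine in between. In $\mathcal O$ we have
$$
(\zeta u)_t-\dv\big(\overline\ba D(\zeta u)\big)=\dv\big(\zeta(\ba-\overline\ba)Du-u\,\overline\ba D\zeta\big)-\ba Du\cdot D\zeta.
$$
Let $w$ solve the same equation with zero data on $\partial_P\mathcal O$. In the boundary case, $u=0$ for $x_1<-\delta$ and $w=0$ for $x_1=\delta$. The Poincar\'e inequality in the variable $x_1$ thus gives
$$
\|uD\zeta\|_{L^2(\C_1)}\le c\|Du\|_{L^2(\Sigma)},\qquad\|wD\zeta\|_{L^2(\mathcal O)}\le c\|Dw\|_{L^2(\mathcal O)}.
$$
The energy inequality and \eqref{small} now imply $\|Dw\|_{L^2(\mathcal O)}\le c\delta^\kappa$. Set $v=\zeta u-w$ and $\bV=\chi_{\mathcal O}Dv$. Then $\|Du-\bV\|_{L^2(\C_1)}\le c\delta^\kappa$. By \eqref{lip} and a covering, $|\bV|\le c$ in $\C_{2/3}$, which contains $P$.
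\end{proof}

We next use a level set argument in the spirit of \textsc{Caffarelli} and \textsc{Peral}~\cite{CP} and \textsc{Acerbi} and \textsc{Mingione}~\cite{AM}. The point is that the constant does not depend on $q$.

\begin{lem}\label{RH}
There is $c_2=c_2(n,\nu,L)$ such that, if
\begin{equation}\label{q}
q\ge4\qquad\text{and}\qquad\delta\le e^{-c_2q},
\end{equation}
then each local solution in $2P$, $\ell(P)\le R$, satisfies $\av{Du}_{P,q}\le c\av{Du}_{2P,1/2}$.
\end{lem}

\begin{proof}
Let $f=|Du|^2$, normalized by $\av f_{2P}=1$, and let $A\ge(20M)^{n+2}$ be a constant to be fixed. For $k\ge0$ put
$$
P_k=(1+2^{-k})P,\qquad\lambda_k=A^{k+1},\qquad J_k=\int_{P_k\cap\{f>\lambda_k\}}f,\qquad r_k=2^{-k-1}\ell(P).
$$
A cube centered in $P_{k+1}$, with side between $r_k/(5M)$ and $r_k$, lies in $P_k$, and the mean of $f$ over it is at most $\lambda_k$. Hence a.e. point of $P_{k+1}\cap\{f>\lambda_{k+1}\}$ is the center of a largest cube $B$ of side less than $r_k/(5M)$ with $\av f_B=2\lambda_k$. This cube satisfies $\av f_{5MB}\le2\lambda_k$ and $\lambda_k|B|\le\int_{B\cap\{f>\lambda_k\}}f$.

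Apply Lemma~\ref{approx} to $5B$. For $A=A(n,\nu,L)$ large we have $|\bV|^2\le\lambda_{k+1}/4$, so that $f\le4|Du-\bV|^2$ where $f>\lambda_{k+1}$. Consequently,
$$
\int_{5B\cap\{f>\lambda_{k+1}\}}f\le c\delta^{2\kappa}\lambda_k|B|\le c\delta^{2\kappa}\int_{B\cap\{f>\lambda_k\}}f.
$$
The Vitali lemma gives $J_{k+1}\le c\delta^{2\kappa}J_k$. Choose $c_2$ so that \eqref{q} implies $c\delta^{2\kappa}A^{q/2}\le1/2$. Then
$$
\int_Pf^{q/2}\le\lambda_0^{q/2-1}\int_Pf+\sum_{k\ge0}\lambda_{k+1}^{q/2-1}J_k\le3A^q|2P|,
$$
which means that $\av{Du}_{P,q}\le c\av{Du}_{2P,2}$.

Let $1\le\lambda<\lambda'\le3/2$. Covering $\lambda P$ by cubes of side $(\lambda'-\lambda)\ell(P)/2$ and using H\"older's inequality, we deduce
$$
\av{Du}_{\lambda P,q}\le\frac{c\av{Du}_{\lambda'P,2}}{(\lambda'-\lambda)^{(n+2)/2}}\le\frac{c\av{Du}_{\lambda'P,q}^{6/7}\av{Du}_{2P,1/2}^{1/7}}{(\lambda'-\lambda)^{(n+2)/2}}.
$$
Young's inequality and the standard iteration \cite[Lemma~6.1]{G} complete the proof.
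\end{proof}

For the rest of the section we assume \eqref{q} and put $s=q'$. No constant will depend on $q$. Lemma~\ref{RH} applies to $\T\bF$ and to $\T^*\bF$ whenever $\bF$ vanishes in $2P$.

\begin{lem}\label{gauss}
There is $b=b(n,\nu,L)>0$ with the following property. Let $\ell(P)\le R$ and $k\ge0$, and suppose that $k\ge4$ or $|j|_\infty\ge2$. Then
$$
\av{\T(\bF\chi_{P(j,k)})}_{P,q}\le c\,e^{-72b|j|^2/(k+1)}\av\bF_{P(j,k),s}.
$$
\end{lem}

\begin{proof}
Let $\ell=\ell(P)$ and $V=P(j,k)$, so that $2P$ and $2V$ are disjoint. Their spatial projections are at a distance $d$ with $d^2\ge(|j|^2/2-4n)\ell^2$. Following \textsc{Aronson}~\cite{Ar}, take $\phi=\mu\min\{d(x),d\}-K\mu^2t$, where $\mu\ge0$ and $d(x)$ is the distance from $x$ to the projection of $2V$. If $K=K(n,\nu,L)$ is large, testing the equation with $ue^{2\phi}$ gives $\|e^\phi\T\bG\|_2\le c\|e^\phi\bG\|_2$ for $\bG$ supported in $2V$. Thus
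$$
\av{\T\bG}_{2P,2}\le c\,e^{-\mu d+K\mu^2(k+4)\ell^2}\av\bG_{2V,2}.
$$
With the best $\mu$, the factor is at most $c\gamma$, where $\gamma=e^{-72b|j|^2/(k+1)}$ for a suitable $b>0$. Lemma~\ref{RH} gives $\av{\T\bG}_{P,q}\le c\gamma\av\bG_{2V,2}$. By duality and Lemma~\ref{RH} for $\T^*$, every $\bG$ supported in $P$ satisfies
$$
\av{\T^*\bG}_{V,q}\le c\av{\T^*\bG}_{2V,2}\le c\gamma\av\bG_{P,s}.
$$
The assertion is the dual of this inequality.
\end{proof}

\begin{lem}\label{kolm}
If $\bF\in L^2$ is supported in a cube $P$ with $\ell(P)\le R$, then $\av{\T\bF}_{P,1/2}\le c\av\bF_{P,s}$.
\end{lem}

\begin{proof}
For $\lambda>\av\bF_{P,s}$, let $V_i\subset P$ be the Calder\'on--Zygmund cubes of $|\bF|^s$ at height $\lambda^s$. Their union $E$ satisfies $|E|\le\lambda^{-s}\|\bF\|_s^s$. Since $|\bF|\le\lambda$ a.e. outside $E$, we have $\|\T(\bF\chi_{P\setminus E})\|_2^2\le c\lambda^{2-s}\|\bF\|_s^s$. Let $\bG\in L^2$ have bounded support and vanish on $\bigcup2V_i$. By Lemma~\ref{RH},
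$$
\Big|\int\T(\bF\chi_E)\cdot\bG\Big|\le\sum_i|V_i|\av\bF_{V_i,s}\av{\T^*\bG}_{V_i,q}\le c\lambda\int_E\M_1(\T^*\bG)\le c\lambda|E|^{1/2}\|\bG\|_2.
$$
So the $L^2$-norm of $\T(\bF\chi_E)$ outside $\bigcup2V_i$ is at most $c\lambda|E|^{1/2}$. Chebyshev's inequality gives
$$
|\{|\T\bF|>\lambda\}|\le c\lambda^{-s}\|\bF\|_s^s\le c|P|\av\bF_{P,s}/\lambda,
$$
and we integrate this against $\lambda^{-1/2}d\lambda$.
\end{proof}

We turn to the sparse bound. Fix a smooth $\bF$ with compact support in the interior of $Q$, and a bounded function $g\ge0$ vanishing outside $Q$. From now on the constants may also depend on $p$. For a dyadic cube $P$ of side $\ell$ we truncate in time only:
$$
\T_P\bF=\T\big(\bF\chi_{\{t\ge t_P-16\ell^2\}}\big),\qquad I(P)=\int_P|\T_P\bF|\,g.
$$
With $m=(\bar p+3)(n+2)$, set
$$
\Psi_r(x,t)=\Big(1+\frac t{r^2}\Big)^{-m}e^{-b|x|^2/t}\chi_{\{t>0\}},\qquad H_r(z)=r^{-\frac{n+2}s}\|\Psi_r(z-\cdot)\bF\|_{L^s},
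$$
and
$$
\Phi(P)=H_\ell(x_P,t_P-15\ell^2),\qquad\Phi^+(P)=\Phi\big(P(0,-17)\big)=H_\ell(x_P,t_P+2\ell^2).
$$
Thus $\Phi(P)$ sees only the strict past of $P$, while $\Phi^+(P)$ also sees $P$ itself.

On $P(j,k)$, $j\in\Z^n$, the argument $(x,t)$ of the kernel defining $\Phi(P)$ satisfies $k-16<t/\ell^2\le k-15$ and $|j|^2/4\le|x|^2/\ell^2\le2|j|^2+n$. Therefore
\begin{equation}\label{upper}
\Phi(P)\le c\sum_{k\ge16}\sum_{j\in\Z^n}k^{-m}e^{-b|j|^2/(4k)}\av\bF_{P(j,k),s}.
\end{equation}
For $k\ge17$ we have $k-16\ge(k+1)/18$, whence $\av\bF_{P(j,k),s}\le ck^me^{36b|j|^2/(k+1)}\Phi(P)$. By Lemma~\ref{gauss}, for $\ell\le R$ and each integer $N\ge17$,
\begin{equation}\label{past}
\av{\T(\bF\chi_{\{t\ge t_P-N\ell^2\}})-\T_P\bF}_{P,q}\le c(N)\,\Phi(P).
\end{equation}

The reason for our choice of kernel is the inequality
$$
\Psi_r(x+h,t+\tau)\ge\Psi_r(x,t)\Psi_r(h,\tau),
$$
which follows from $\frac{|x+h|^2}{t+\tau}\le\frac{|x|^2}t+\frac{|h|^2}\tau$ for $t,\tau>0$. Since $\Psi_{2r}\le4^m\Psi_r$, it gives $\Psi_r(h,\tau)H_{2r}(z)\le4^mH_r(z+(h,\tau))$. We apply this with $r=\ell/2$, $|h|\le\sqrt n\,r$ and $28r^2\le\tau\le31r^2$. The result is a constant $c_3$ such that
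\begin{equation}\label{harnack}
\Phi(P)\le c_3\,\Phi\big(P'(0,17)\big)\qquad\text{for each child $P'$ of $P$.}
\end{equation}

\begin{lem}\label{step}
Each dyadic cube $P$ with $\ell(P)\le R/6$ contains disjoint dyadic cubes $P_i$ such that $\sum|P_i|\le|P|/2$ and
$$
I(P)\le c\,|P|\,\Phi^+(P)\av g_{P,s}+\sum_iI(P_i).
$$
\end{lem}

\begin{proof}
Let $\ell=\ell(P)$. Restricting $\bF$ to the slab $t_P-16\ell^2\le t<t_P+\ell^2$ does not increase $\Phi^+(P)$, and by causality it does not change $I(V)$ for dyadic $V\subset P$. So we assume in this proof that $\bF$ vanishes outside the slab and is not identically zero. The function $f=e^{-b|x-x_P|^2/\ell^2}|\bF|$ then satisfies $\|f\|_s\le c|P|^{1/s}\Phi^+(P)$.

For dyadic $V\subset P$, let $V^*$ be the union of the cubes $V(j,k)$ with $|j|_\infty\le1$ and $|k|\le16$. Then $2V\subset V^*\subset6V$ and $V^*\subset P^*$. For all $j$ and $0\le k\le16$ we have
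$$
\av\bF_{V(j,k),s}\le c\,e^{2b|j|^2}(1+|j|)^{n+2}\inf_V\M_sf.
$$
Since $72/17>2$, we can sum Lemma~\ref{gauss} over $|j|_\infty\ge2$ and $0\le k\le16$. By causality this gives
\begin{equation}\label{lateral}
\av{\T_V\bF-\T(\bF\chi_{V^*})}_{V,q}\le c\inf_V\M_sf.
\end{equation}

Put $\bG=\T(\bF\chi_{P^*})$. As $|\bF|\le cf$ on $P^*$, Lemma~\ref{kolm} gives $\av\bG_{6P,1/2}\le c\Phi^+(P)$. Hence, for $\lambda=c\Phi^+(P)$ with $c$ large, the set
$$
E=\{z\in P:\ \M_sf(z)+\M_{1/2}(\chi_{6P}\bG)(z)>\lambda\}
$$
has measure at most $2^{-n-4}|P|$. Let $P_i$ be the maximal dyadic subcubes of $P$ with $|P_i\cap E|>2^{-n-3}|P_i|$. They cover $E$ up to a null set, $\sum|P_i|\le|P|/2$, and $|P_i\cap E|\le|P_i|/2$. Thus $|\bG|\le\lambda$ a.e. in $P\setminus\bigcup P_i$, and the right-hand side of \eqref{lateral} is at most $c\lambda$ for $V=P$ and for $V=P_i$. Moreover, as $P_i\not\subset E$, Lemmas~\ref{RH} and \ref{kolm} give
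$$
\av{\bG-\T(\bF\chi_{P_i^*})}_{P_i,q}\le c\av\bG_{2P_i,1/2}+c\av f_{6P_i,s}\le c\lambda.
$$
By H\"older's inequality,
$$
I(P)\le c\lambda|P|\av g_{P,s}+c\lambda\sum_i|P_i|\av g_{P_i,s}+\sum_iI(P_i),
$$
and $\sum_i|P_i|\av g_{P_i,s}\le|P|\av g_{P,s}$.
\end{proof}

Iteration of Lemma~\ref{step} gives a sparse bound in terms of $\Phi^+$, which does not suffice for causal weights. The next lemma replaces $\Phi^+$ by $\Phi$.

\begin{lem}\label{sparse}
There is $\Lambda=\Lambda(n)$ such that
$$
\int_Q|\T\bF|\,g\le c\,\sup_\SSS\sum_{P\in\SSS}|P|\,\Phi(P)\av g_{P,s},
$$
where $\SSS$ runs over the finite $\Lambda$-Carleson families, and $c$ depends on $n$, $\nu$, $L$, $p$ and an upper bound for $T/R^2$.
\end{lem}

\begin{proof}
Write $\Theta(P)=|P|\Phi(P)\av g_{P,s}$. Call a dyadic cube \textit{good} if $\Phi^+(P)\le2^{n+3}c_3\Phi(P)$, and \textit{bad} otherwise.

\textit{Step 1: the construction.} Fix $\ell_0\in2^\Z$ with $R/12<\ell_0\le R/6$. The \textit{top} cubes are the dyadic cubes of side $\ell_0$ which meet $Q$. Since $\bF$ is supported in $Q$, \eqref{past} with $N$ of the order of $T/R^2$ yields
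$$
\int_Q|\T\bF|\,g\le\sum_{P\text{ top}}\big(I(P)+c\Theta(P)\big).
$$
We define the \textit{active} cubes recursively. The top cubes are active. If an active cube $P$ is good, the cubes $P_i$ of Lemma~\ref{step} are active, and
$$
I(P)\le c\Theta(P)+\sum_iI(P_i).
$$
If an active cube $P$ is bad, its children $P'$ are active. In this case \eqref{past}, applied to $P'$ with $64\le N\le67$, gives
$$
I(P)\le\sum_{P'}\big(I(P')+c\Theta(P')\big).
$$
Fix $\ell\in2^\Z$ with $\ell<\ell_0$, and let $\mathcal F$ be the finite family of active cubes of side at least $\ell$. We apply these inequalities to all active cubes of side greater than $\ell$ and obtain
\begin{equation}\label{iter}
\int_Q|\T\bF|\,g\le c\sum_{P\in\mathcal F}\Theta(P)+\sum_{P\text{ dyadic},\ \ell(P)\le\ell}I(P).
\end{equation}
All cubes of side $r$ in one time layer have the same $\T_P\bF$. The energy inequality on time intervals of length $17r^2$ therefore gives $\sum_{\ell(P)=r}I(P)\le cr\|\dv\bF\|_2\|g\|_2$. So the last sum in \eqref{iter} tends to zero with $\ell$.

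\textit{Step 2: absorption.} Call a bad active cube $P$ \textit{exceptional} if it has a child $P'$ such that $P'(0,17)$ is good. Let $P$ be bad and active, but not exceptional. By \eqref{harnack}, each child $P'$ satisfies
$$
\Phi(P')=\Phi^+\big(P'(0,17)\big)>2^{n+3}c_3\Phi\big(P'(0,17)\big)\ge2^{n+3}\Phi(P).
$$
Some child has $\av g_{P',s}\ge\av g_{P,s}$, and for that child $\Theta(P)\le\frac12\Theta(P')$. Let $\SSS$ consist of the cubes of $\mathcal F$ which are good, or exceptional, or of side $\ell$. Then $\sum_{\mathcal F}\Theta\le\sum_\SSS\Theta+\frac12\sum_{\mathcal F}\Theta$, and so $\sum_{\mathcal F}\Theta\le2\sum_\SSS\Theta$. It remains to prove that $\SSS$ is $\Lambda(n)$-Carleson.

\textit{Step 3: packing.} The cubes of side $\ell$ are disjoint. Call \textit{initial} the top cubes and the cubes supplied by Lemma~\ref{step}. The initial cubes strictly contained in a given initial cube cover at most half of it, and the same is true of the good active cubes. Hence the family $\mathcal G$ of all cubes of these two kinds is $4$-Carleson.

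Say that a dyadic cube $P'$ is \textit{attached} to a dyadic cube $S$ if the spatial projection of $P'$ lies in that of $S$, and $0\le t_{P'}-t^*\le17\ell(P')^2$, where $t^*$ is the initial or the final time of $S$. The cubes attached to $S$ have total measure at most $2\sum_{i\ge0}18\cdot4^{-i}|S|=48|S|$.

Let $P$ be exceptional, with $P'$ as in Step~2, and put $P''=P'(0,17)$. We claim that $P'$ is attached to a cube $S\in\mathcal G$ which contains $P'$ or $P''$. Let $S_0$ be the smallest initial cube containing $P$. All dyadic cubes between $P$ and $S_0$, these two included, are bad. If $P''\not\subset S_0$, the bottom of $S_0$ separates $P''$ from $P'$, and we take $S=S_0$. Otherwise let $S$ be the largest good dyadic cube with $P''\subset S\subset S_0$. It is active, because its ancestors up to $S_0$ are bad. If it contained $P'$ as well as $P''$, it would contain $P$ and would be bad. So the top of $S$ separates $P''$ from $P'$, and the claim follows.

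Now fix a dyadic cube $V$ and consider the exceptional cubes $P\subset V$. If $\ell(S)\le\ell(V)$, then $S\subset V(0,k)$ for some integer $0\le k\le17$. These cubes $S$ have total measure at most $72|V|$. If $\ell(S)>\ell(V)$, then $t^*\in\ell(V)^2\Z$. In that case $t^*\le t_V\le t_{P'}$, so $P'$ is attached to $V$. Altogether, $\sum|P|=2^{n+2}\sum|P'|\le2^{n+2}\cdot48\cdot73\,|V|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\beta_0=b/16$ and $q=c_1\bar pW\ge4$. Choose $c_0$ so large that \eqref{thr} implies $2\delta\le\min\{1/8,e^{-c_2q}\}$. Let $\bF$ and $g$ be as above, and insert \eqref{upper} into Lemma~\ref{sparse}. For given $j$ and $k$, only those $P$ contribute for which both $P$ and $P(j,k)$ meet $Q$. So Lemma~\ref{form} applies. Since $2\beta\bar p/p=b/8$, it gives
$$
\int_Q|\T\bF|\,g\le cW\|\bF\|_{L^p_\omega}\|g\|_{L^{p'}_\sigma}\sum_{k\ge16}\sum_{j\in\Z^n}k^{-m+\bar p(n+2)/2}(|j|+k)^{2n+4}e^{-b|j|^2/(8k)}.
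$$
The inner sum is at most $ck^{-m+\bar p(n+2)/2+2n+4+n/2}\le ck^{-2}$, so the series converges.

Take $g=\chi_Q\min\{|Du|^{p-1}\omega,N\}$. Then $g^{p'}\sigma\le|Du|g$, and hence $\int_Q|Du|g\le(cW\|\bF\|_{L^p_\omega})^p$. Letting $N\to\infty$ proves \eqref{est} for smooth, compactly supported $\bF$. Such fields are dense in $L^2(Q)\cap L^p_\omega(Q)$, and the general case follows from \eqref{L2} and Fatou's lemma.
\end{proof}

\section{Optimality of the hypotheses}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{iff}]
Theorem~\ref{main} shows that (i) implies (ii). For every $\delta$, a constant matrix and a ball satisfy Definition~\ref{def1} if $R$ is small, so (ii) implies (iii).

Assume (iii), and fix $\beta>0$ and a cube $\U$. Take $\theta=\max\{n,p/(2\beta)\}$. Let $Q$ have the time interval of $\U$ and the base $B_d(x_\U)$, with $d$ large. The Dirichlet heat kernel of this ball is $G(x,y,\tau)=\Gamma(x-y,\tau)-\phi(x,y,\tau)$, where $\Gamma(x,\tau)=(4\pi\tau)^{-n/2}e^{-|x|^2/(4\tau)}$. The function $D_y\phi$ is caloric in $(x,\tau)$, vanishes for $\tau\le0$, and equals $D_y\Gamma(x-y,\tau)$ on the lateral boundary. The maximum principle and the interior gradient estimate give
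\begin{equation}\label{corr}
|D_xD_y\phi(x,y,\tau)|\le c(n)\,d^{-n-2}e^{-d^2/(20\tau)},\qquad x,y\in B_{d/2}(x_\U).
\end{equation}

Let $P^\pm\subset\U$ be as in \eqref{char}. As $n\ge2$, there is a unit vector $\xi\perp h$. For $(x,t)\in P^+$ and $(y,t')\in P^-$ put $\tau=\theta(t-t')\in(\theta r^2,3\theta r^2)$. Then $(\xi\cdot(x-y))^2\le nr^2\le\tau$, and so
$$
(\xi\cdot D_x)(\xi\cdot D_y)\Gamma(x-y,\tau)=\frac{\Gamma(x-y,\tau)}{2\tau}\Big(1-\frac{(\xi\cdot(x-y))^2}{2\tau}\Big)\ge\frac{\Gamma(x-y,\tau)}{4\tau}.
$$
If $d$ is large in terms of $n$, $\theta$ and $\ell(\U)$, the bound \eqref{corr} is less than half of the last expression. Moreover, $|x-y|^2\le2|h|^2+2nr^2$. Thus, for $\bF=f\xi$ with $f=\sigma\chi_{P^-\cap\{\sigma\le N\}}$,
$$
|Du|\ge c(n,\theta)^{-1}e^{-|h|^2/(2\theta r^2)}\av f_{P^-}\qquad\text{in }P^+.
$$
Since $f^p\omega=f$, \eqref{CZ} gives $\av\omega_{P^+}\av f_{P^-}^{p-1}\le(cC)^pe^{\beta|h|^2/r^2}$. Letting $N\to\infty$, we conclude that $[\omega]_{p,\beta;\U}\le(c(n,\theta)C)^p$.
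\end{proof}

The last inequality and Example~\ref{ex}(c) show that, in general, the constant in \eqref{CZ} cannot be bounded in terms of the Kinnunen--Saari characteristic.

\begin{proof}[Proof of Theorem~\ref{sharp}]
The constants here depend only on $n$, $\nu$ and $L$.

\textit{Step 1: the weight.} Write $y=(x_1,x_2)$ and $w=|y|^{\varepsilon-2}$, $0<\varepsilon\le1$. Then $[w]_1\le c/\varepsilon$, and the cubes in \eqref{char} satisfy
$$
\av w_{P^\pm}\le c\varepsilon^{-1}(1+|h|/r)^{n+2}\es_{P^\mp}w.
$$
Take $\omega=w$ if $p\ge2$, and $\omega=w^{1-p}$ if $p<2$. As $\beta\bar p/p=\beta_0$, both $[\omega]_p^{\bar p/p}$ and $[\omega]_{p,\beta;\U}^{\bar p/p}$ are at most $c_4/\varepsilon$. We choose $\varepsilon=c_4/W$.

Our coefficients will be symmetric and independent of time. By duality and reversal of time, \eqref{CZ} for $p<2$ then implies \eqref{CZ} in $L^{p'}_w$ with the same constant. So we assume $p\ge2$. We take $\Omega=B_d(0)$, which is as flat as we wish at scales below $1$ when $d$ is large.

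Fix $\zeta\in C_0^\infty((-2,2)^n)$, even in $x_1$ and equal to $1$ on $[-1,1]^n$. We shall use the following observation. A bounded function which is supported in $[-2,2]^n$ and odd in $x_1$ is the $x_1$-derivative of a bounded function supported in $[-2,2]^n$.

\textit{Step 2: proof of} (a). The function $v=x_1\log|y|$ satisfies $\Delta v=\dv_y\bG$ with the bounded field $\bG=2x_1y/|y|^2$. For $u=t\zeta v$ we have
$$
u_t-\nu\Delta u=-\nu t\big(\dv_y(\zeta\bG)+2\dv(vD\zeta)\big)+\zeta v+\nu t(\bG\cdot D_y\zeta+v\Delta\zeta).
$$
By the observation, $u$ solves \eqref{DP} with $|\bF|\le c\chi_{[-2,2]^n}$, so that $\|\bF\|_{L^p_w(Q)}\le c\varepsilon^{-1/p}$. On the other hand, $|Du|\ge1/(2\varepsilon)$ where $t>1/2$, $|x|_\infty<1$ and $|y|<e^{-2/\varepsilon}$. The integral of $w$ over this set is at least $1/(c\varepsilon)$. Hence $C\ge1/(c\varepsilon)$.

\textit{Step 3: a nested laminate.} Let $\varphi\in C_0^\infty(-1,1)$ be even, with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Let $\mu>0$ be small and $0<\eta\le1/4$. For $k\ge0$ put $r_k=\eta^{2k}$ and $S_k=\{y\in\R^2:|y|_\infty<r_k\}$. Define
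$$
\varphi_k(y)=\mu\,\varphi\Big(\frac{x_1}{\eta r_k}\Big)\varphi\Big(\frac{x_2}{r_k}\Big)\qquad\text{for even }k,
$$
and interchange $x_1$ and $x_2$ for odd $k$. Thus $\varphi_k$ is supported in a rectangle $\Pi_k\subset S_k$ with sides $2\eta r_k$ and $2r_k$, and $\varphi_i=\mu$ on $S_k$ for $i<k$. Set
$$
v_k=x_1\prod_{i\le k,\ i\text{ even}}(1+\varphi_i),\qquad\psi_k=x_2\prod_{i\le k,\ i\text{ odd}}(1+\varphi_i),\qquad J_k=(D_2\psi_k,-D_1\psi_k).
$$
On $S_k$ the only non-constant factor in these products is $1+\varphi_k$. Hence, on $S_k$, the fields $(1+\mu)^{-k/2}Dv_k$ and $(1+\mu)^{-k/2}J_k$ are within $c\mu$ of $(1,0)$. Their derivatives are bounded by $c/r_k$ along the long side of $\Pi_k$, and by $c/(\eta r_k)$ along the short side.

For $\xi,J\in\R^2$, $\xi\ne0$, the symmetric matrix
$$
\mathbf A(\xi,J)=I+\frac{(J-\xi)\otimes\xi+\xi\otimes(J-\xi)}{|\xi|^2}-\frac{(J-\xi)\cdot\xi}{|\xi|^4}\,\xi\otimes\xi
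$$
is smooth and homogeneous of degree zero in $(\xi,J)$, and it maps $\xi$ to $J$. Put $\ba_{-1}=I$, $\ba_k=\mathbf A(Dv_k,J_k)$ and $\bd_k=\ba_k-\ba_{k-1}$. Then $\bd_k$ is supported in $\Pi_k$, and by induction $|\ba_k-I|\le c\mu$ in $\R^2$. Since $\ba_{k-1}$ is constant on $S_k$, the matrix $\bd_k$ satisfies the two derivative bounds above.

Near each $y\ne0$ the sequences $v_k$, $\psi_k$, $\ba_k$ are eventually constant. Call their limits $v$, $\psi$, $\ba_\infty$. On $S_k\setminus S_{k+1}$ these agree with $v_k$, $\psi_k$, $\ba_k$. Therefore
\begin{equation}\label{growth}
c^{-1}|y|^{-\gamma}\le|Dv|,\,|D\psi|\le c|y|^{-\gamma}\quad\text{in }S_0,\qquad\gamma=\frac{\log(1+\mu)}{4\log(1/\eta)}<1.
\end{equation}
In particular $v$ and $\psi$ are continuous and belong to $H^1_{\rm loc}(\R^2)$, and the field $\ba_\infty Dv=(D_2\psi,-D_1\psi)$ is divergence free.

\textit{Step 4: the oscillation.} Let $B\subset\R^2$ be any disc, of radius $r$. Let $k$ be the largest index with $r<\eta^{1/3}r_k$, and $k=-1$ if there is none. We examine the terms of $\ba_\infty=I+\sum_i\bd_i$. If $i>k$, then $|B\cap\Pi_i|\le4\eta r_ir$, and so
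$$
\av{\bd_i}_{B,2}\le c(\eta r_i/r)^{1/2}\le c\eta^{1/3}\eta^{i-k-1}.
$$
If $i<k$, the oscillation of $\bd_i$ on $B$ is at most $cr/(\eta r_i)\le c\eta^{1/3}\eta^{2(k-i)-1}$. Finally, on $B$ the matrix $\bd_k$ is within $cr/r_k\le c\eta^{1/3}$ of a function of the short variable of $\Pi_k$. Summing up, $\ba_\infty$ is within $c\eta^{1/3}$, in mean square over $B$, of a function of one coordinate.

\textit{Step 5: proof of} (b). Complete $\ba_\infty$ to an $n\times n$ matrix by an identity block. With $\theta=(\nu+L)/2$, put
$$
\ba(x)=\theta\big(I+\varphi(2|x|/d)(\ba_\infty(y)-I)\big).
$$
Fix $\mu=\mu(n,\nu,L)$ so small that \eqref{ell} holds. The cut-off oscillates by at most $c/d$ on unit balls, and $\ba$ is constant near $\partial\Omega$. So, for large $d$, Step~4 shows that $(\ba,\Omega)$ is $(c\eta^{1/3},1)$-vanishing of codimension $1$. The function $u=t\zeta v$ satisfies
$$
u_t-\dv(\ba Du)=\zeta v-t\dv(v\,\ba D\zeta)-\theta t\big(D_2(\psi D_1\zeta)-D_1(\psi D_2\zeta)\big).
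$$
Since $\zeta v$ is odd in $x_1$, $u$ solves \eqref{DP} with a bounded $\bF$.

Choose $\eta$ so that $p\gamma=\varepsilon$, that is, $\eta=\exp\big(-p\log(1+\mu)/(4\varepsilon)\big)$. By \eqref{growth}, $|Du|^pw\ge(t/c)^p|y|^{-2}$ for $|x|_\infty<1$, and so $Du\notin L^p_w(Q)$. As $\varepsilon=c_4/W$, we have $\eta\le1/4$ and $c\eta^{1/3}\le\exp(-pW/c_*)$ for $W\ge c_*$, provided $c_*$ is large. The last assertion of the theorem follows in the same way with $\varepsilon=2$.
\end{proof}

\section{Morrey regularity of the gradient}\label{sec6}

For $\lambda\in(0,n+2)$, the Morrey norm is given by
$$
\|f\|_{L^{p,\lambda}(Q)}^p=\sup_P\ \ell(P)^{-\lambda}\int_{P\cap Q}|f|^p,
$$
where $P$ runs over the cubes centered in $Q$. Morrey estimates were derived from weighted ones by \textsc{Mengesha} and \textsc{Phuc}~\cite{MP} and in \cite{BPS}. The same device now gives an explicit threshold.

\begin{thm}\label{morrey}
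There is $c_5=c_5(n,\nu,L)$ with the following property. Let $p\ge2$ and $\lambda\in(0,n+2)$. Assume \eqref{ell}, and let $(\ba,\Omega)$ be $(\delta,R)$-vanishing of codimension $1$ with
$$
\delta\le\exp\Big(-\frac{c_5\,p}{n+2-\lambda}\Big).
$$
Then $\|Du\|_{L^{p,\lambda}(Q)}\le c\|\bF\|_{L^{p,\lambda}(Q)}$, where $c=c(n,\nu,L,p,\lambda,T/R^2)$.
\end{thm}

\begin{proof}
Let $P$ have center $z_0\in Q$ and side $r$. Put $\alpha=(n+2+\lambda)/2$ and $\omega=\max\{r,\rho(z-z_0)\}^{-\alpha}$. Then $[\omega]_p\le[\omega]_1\le c(n)/(n+2-\lambda)$, and Theorem~\ref{main} gives
$$
r^{-\alpha}\int_{P\cap Q}|Du|^p\le c\int_Q|\bF|^p\omega\le c\sum_{k\ge0}(2^kr)^{\lambda-\alpha}\|\bF\|_{L^{p,\lambda}(Q)}^p\le cr^{\lambda-\alpha}\|\bF\|_{L^{p,\lambda}(Q)}^p.
$$
We multiply by $r^{\alpha-\lambda}$ and take the supremum over $P$.
\end{proof}

For $\nu<L$, the order of the exponent is optimal as $p/(n+2-\lambda)\to\infty$. Indeed, take $p\gamma=2(n+2-\lambda)$ in the example of Section~\ref{sec5}. Then $\delta\le c\exp\big(-p/(c(n+2-\lambda))\big)$ and $\bF$ is bounded, while $Du\notin L^{p,\lambda}(Q)$ by \eqref{growth}.

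\section{Linear parabolic systems in divergence form}\label{sec7}

Let $\mathbf u=(u^1,\dots,u^N)$ be the weak solution of
\begin{equation}\label{system}
\begin{cases}
u^k_t-D_i\big(a^{ij}_{kl}(x,t)D_ju^l\big)=D_if^k_i & \text{in } Q,\\
u^k=0 & \text{on } \partial_PQ,
\end{cases}
\qquad k=1,\dots,N,
\end{equation}
with summation over repeated indices. We assume that, almost everywhere,
\begin{equation}\label{ell2}
|a^{ij}_{kl}|\le L,\qquad a^{ij}_{kl}\xi^k_i\xi^l_j\ge\nu|\xi|^2\quad\text{for all }\xi\in\R^{N\times n}.
\end{equation}

\begin{thm}
Theorems~\ref{main} and \ref{morrey} hold for \eqref{system}, with \eqref{ell2} in place of \eqref{ell} and with constants depending also on $N$.
\end{thm}

\begin{proof}
In Section~\ref{sec4} the equation enters only through energy inequalities, duality, \eqref{meyers} and \eqref{lip}. The works cited for the last two estimates treat systems, and \eqref{ell2} passes to the adjoint system. The proofs therefore apply without change.
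\end{proof}

Uncoupled systems show that the class of weights, the constant and the threshold remain optimal for every $N$.

\end{document}
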